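\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\Go{G^{0}}
\newcommand\Gc{G^{-1}}
\newcommand\GL{\operatorname{GL}}
\newcommand\ind{\operatorname{ind}}
\newcommand\pa{\partial}

\begin{document}

\title[Invertible operators of order 0]
{On the homotopy groups of the group of invertible pseudodifferential
operators of order 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rochon expressed the homotopy groups of the stable group $\Go(X)$ of invertible
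pseudodifferential operators of order zero on a closed manifold $X$ through the
$K$-theory of $S^{*}X$. We give an elementary proof of his theorem, based on two
uses of the matrix $g\otimes p+1\otimes(1-p)$. Beyond the basic
pseudodifferential calculus, the only substantial result needed is Bott
periodicity for vector bundles. No index theorem, index of families or
$K$-theory of operator algebras is required.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a closed smooth manifold of dimension $n\ge1$, and let $\Go(X)$ be
the stabilized group of invertible classical pseudodifferential operators of
order zero on $X$. Its fundamental group arises in the study of determinants of
elliptic operators, see Kontsevich and Vishik \cite{KV} and Cardona,
Ducourtioux, Magnot and Paycha \cite{CDMP}. All of its homotopy groups were
determined by Rochon \cite{Rochon}: the odd ones are $K^{0}(S^{*}X)$, and the
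even ones are the kernel of the index on $K^{1}(S^{*}X)$.

Two approaches to this result are known to us. Rochon considers the fibration
defined by the principal symbol, whose fibre $\Gc(X)$ consists of compact
perturbations of the identity. By a clutching argument he identifies its
boundary homomorphism with the index of a family of Fredholm operators. He then
proves that this index is onto, using the Atiyah--Singer theorem \cite{AS} and a
construction from the appendix of \cite{Atiyah}. The second approach applies the
six-term exact sequence to the $C^{*}$-closure of $\Psi^{0}(X)$. It is written
out for $\bbS^{2}$ by Dias and Melo \cite{DM} and for $\bbS^{1}$ by Melo
\cite{Melo}, and it works for every $X$. It is brief once its general theorems
are granted. These are Bott periodicity for noncommutative algebras, the exact
sequence with the description of its index map, an index formula producing an
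operator of index one and, to return to $\Go(X)$, the comparison theorem for
dense subalgebras stable under holomorphic functional calculus.

The proof given here (Theorem~\ref{main}) dispenses with both sets of tools. It
rests on the fact that
\[
   g\star p:=g\otimes p+1\otimes(1-p)
\]
is invertible when $g$ is an invertible matrix, $p$ is an idempotent matrix, and
one of the two has scalar entries. With $g$ scalar and $p$ pseudodifferential,
this formula contracts compact families in $\Gc(X)$ inside $\Go(X)$. Rochon's
second theorem (Theorem~\ref{retract} below), which he deduces from his
description of the boundary homomorphism, is thus obtained directly, and the
long exact sequence breaks into short ones. With $g$ pseudodifferential and $p$
scalar, the same formula lifts the Bott map to $\Go(X)$, which identifies the
even homotopy groups. The boundary homomorphism enters only through exactness.
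The contraction needs one elliptic system of index one, and we construct such a
system by hand.

The ingredients have classical sources. The finite rank approximation in
Lemma~\ref{fibre} is that of Palais \cite{Palais}. The path of idempotents in
Proposition~\ref{contraction} is the usual one joining equivalent idempotents
\cite[\S4]{Blackadar}, and related homotopies appear in Cuntz's proof of
periodicity \cite[\S8]{Cuntz}. The idea of tensoring an operator with a bundle
over the parameter space is taken from Atiyah \cite{AtiyahBott}. The operator of
Lemma~\ref{one} is a variant of H\"ormander's Bott operator
\cite[\S19.2]{Hormander}, see also \cite[\S3]{BvE}. That operator is Witten's
deformation \cite{Witten} of $d+d^{*}$ by $|x|^{2}/2$. We deform by
$(1+|\xi|^{2})^{1/2}$ in the Fourier variable instead, so that the operator has
order zero from the start and a cutoff suffices to carry it over to $X$.

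In \S\ref{stab} we fix notation and list the standard facts that are used. The
symbol fibration and its fibre are described in \S\ref{fib}, and the contraction
is constructed in \S\ref{con}. The two theorems are proved in \S\ref{hom}. The
suspended operators and the applications treated in \cite{Rochon} are not
revisited.

\section{Stabilization}\label{stab}

Fix a smooth positive density on $X$ and put
$\cA^{m}=\CI(\bbS^{1}\times\bbS^{1};\Psi^{m}(X))$, where $\Psi^{m}(X)$ is the
Fr\'echet space of classical operators of order $m$. Using Fourier series, we
view the elements of $\cA^{0}$ as rapidly decreasing infinite matrices over
$\Psi^{0}(X)$, acting on
$\cH=L^{2}(X\times\bbS^{1})=L^{2}(X)\otimes\ell^{2}$. The groups studied in
\cite{Rochon} are
\[
  G^{m}(X)=\{A\in1+\cA^{m}\mid A\text{ has an inverse in }1+\cA^{m}\},
  \qquad m=0,-1 .
\]
Let $G^{-\infty}(\bbS^{1})$ be the group of invertible elements of
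$1+\Psi^{-\infty}(\bbS^{1})$. The invertible symbols form the topological group
\[
   \cS(X)=\CI(S^{*}X;G^{-\infty}(\bbS^{1})).
\]
A finite invertible matrix of operators, or of symbols, is regarded as an
element of $\Go(X)$, or of $\cS(X)$, by taking its direct sum with the identity.

We use the following facts from the pseudodifferential calculus. They are proved
as for finite systems \cite[\S\S18.1, 19.2]{Hormander}, the variables in
$\bbS^{1}\times\bbS^{1}$ being smooth parameters.

\begin{itemize}
\item[(C1)] The Fr\'echet algebra $\cA^{0}$ maps continuously into the bounded
operators on $\cH$, and $\cA^{-1}$ into the compact operators. The principal
symbol $\sigma:\cA^{0}\to\CI(S^{*}X;\Psi^{-\infty}(\bbS^{1}))$ is a continuous
homomorphism with kernel $\cA^{-1}$. It has a continuous linear right inverse
$q$.
\item[(C2)] Let $A\in1+\cA^{0}$ be elliptic, that is, $\sigma(A)\in\cS(X)$. Then
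$A$ has a parametrix modulo smoothing operators. Consequently $A$ is Fredholm,
$\ker A$ and $\ker A^{*}$ consist of smooth functions, and $A\in\Go(X)$ as soon
as $A$ is invertible on $\cH$.
\end{itemize}
Write $Q(a)=1+q(a-1)$ for $a\in\cS(X)$.

Now let $g$ be an invertible matrix and $p$ an idempotent matrix, both finite,
over a unital complex algebra. Suppose that one of them has scalar entries. Then
$g\otimes1$ commutes with $1\otimes p$, so that
\begin{equation}\label{star}
   g\star p=g\otimes p+1\otimes(1-p)
   \quad\text{is invertible, with inverse}\quad g^{-1}\star p .
\end{equation}

Finally we recall Bott periodicity \cite{Atiyah,Karoubi}. Truncation of matrices
and smoothing of functions give
\[
  \pi_{k}(\cS(X))=\varinjlim_{N}\pi_{k}\bigl(\mathcal C(S^{*}X;\GL_{N}(\bbC))\bigr)
  =K^{-1-k}(S^{*}X),
\]
and in particular $\pi_{0}(\cS(X))=K^{1}(S^{*}X)$.

\begin{itemize}
\item[(B1)] The group $\pi_{k}(\GL_{\infty}(\bbC))$ is $\bbZ$ for odd $k$ and is
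trivial for even $k$. For odd $k$, one has
$\pi_{k}(\cS(X))\cong K^{0}(S^{*}X)$.
\item[(B2)] For even $k\ge2$, let $b$ be a continuous map from
$(\bbS^{k},y_{0})$ to idempotent complex matrices such that $[b]-[b(y_{0})]$
generates $\widetilde K^{0}(\bbS^{k})$. The external product with this generator
is an isomorphism $\beta:K^{1}(S^{*}X)\to\pi_{k}(\cS(X))$. On the class of
$a\in\CI(S^{*}X;\GL_{N}(\bbC))$, this product is
\[
   \beta[a]=\bigl[\,y\mapsto(a\star b(y))\,(a^{-1}\star b(y_{0}))\,\bigr].
\]
\end{itemize}

\section{The Serre fibration of the principal symbol}\label{fib}

The Fredholm index is locally constant, additive and unchanged by compact
perturbations. It therefore defines a homomorphism
\[
   \ind_{a}:K^{1}(S^{*}X)\to\bbZ,\qquad [s]\mapsto\ind Q(s).
\]

\begin{lemma}\label{serre}
The map $\sigma:\Go(X)\to\cS(X)$ is a Serre fibration, not necessarily onto,
whose fibre over $1$ is $\Gc(X)$. The image of $\pi_{0}(\Go(X))$ is
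$\ker\ind_{a}$, and each class in this kernel is represented by the symbol of
some $A\in\GL_{N}(\Psi^{0}(X))$.
\end{lemma}

\begin{proof}
The fibre is given by (C1). By (C1) and (C2), $Q$ maps a neighbourhood $\cU$ of
$1$ into $\Go(X)$. Consider a homotopy $a_{t}:M\to\cS(X)$ with $M$ compact, and
a lift $A_{0}$ of $a_{0}$. Subdivide $[0,1]$ so that $a_{t}a_{t_{i}}^{-1}$ takes
values in $\cU$ for $t\in[t_{i},t_{i+1}]$. Then
$A_{t}=Q(a_{t}a_{t_{i}}^{-1})A_{t_{i}}$ defines a lift, one interval after
another.

An invertible operator has index zero. Conversely, a class in $\ker\ind_{a}$ is
represented by the symbol of a finite elliptic system $A$ of index zero. An
isomorphism $\ker A\to\ker A^{*}$, extended by zero, is smoothing, and adding it
to $A$ makes $A$ invertible.
\end{proof}

We thus have an exact sequence, ending at $\pi_{0}(\cS(X))$,
\begin{equation}\label{les}
 \pi_{k}(\Gc(X))\to\pi_{k}(\Go(X))\overset{\sigma}{\to}\pi_{k}(\cS(X))
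 \overset{\pa}{\to}\pi_{k-1}(\Gc(X))\to\cdots .
\end{equation}

To describe the fibre, let $\cH_{0}=\bigcup_{N}\CI(X;\bbC^{N})\subset\cH$. An
orthonormal $r$-tuple $v$ in $\cH_{0}$ gives an embedding
$j_{v}:\GL_{r}(\bbC)\to\Gc(X)$, where $j_{v}(g)$ acts by $g$ on the span of $v$
and by the identity on its orthogonal complement. Two such $r$-tuples lie in a
common finite dimensional subspace of $\cH_{0}$, whose unitary group is
connected. Hence \emph{the based homotopy class of $j_{v}$ depends only on $r$}.
Fix an orthonormal basis $u_{1},u_{2},\dots$ of $\cH$ contained in $\cH_{0}$,
and let $j_{r}$ be the embedding given by $(u_{1},\dots,u_{r})$.

\begin{lemma}\label{fibre}
Every continuous map $f$ from a compact space to $\Gc(X)$ is homotopic to a map
that factors through some $j_{r}$. The embeddings $j_{r}$ induce isomorphisms
$\pi_{k}(\GL_{\infty}(\bbC))\cong\pi_{k}(\Gc(X))$ for all $k\ge0$.
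\end{lemma}

\begin{proof}
Let $\Pi_{r}$ be the orthogonal projection onto the span of $u_{1},\dots,u_{r}$.
The values of $f-1$ form a norm compact set of compact operators, so
$f_{r}=1+\Pi_{r}(f-1)\Pi_{r}$ tends to $f$ uniformly in operator norm. For large
$r$, the linear homotopy from $f$ to $f_{r}$ is therefore invertible on $\cH$,
and by (C2) it lies in $\Gc(X)$. The map $f_{r}$ factors through $j_{r}$, and
the homotopy is stationary wherever $f$ lies in the image of $j_{r}$. Applying
this to spheres and to discs gives the second assertion.
\end{proof}

\section{Contraction of the fibre}\label{con}

We first construct the operator that drives the contraction. A reader who
prefers to quote the index theorem may skip the construction, see
Remark~\ref{AS}.

\begin{lemma}\label{one}
For $N=2^{n-1}$, there is an elliptic operator $T\in\Psi^{0}(X;\bbC^{N})$ of
index one.
\end{lemma}

\begin{proof}
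Split $\Lambda=\Lambda^{*}\bbC^{n}$ into its even and odd parts $\Lambda^{\pm}$,
and let $\varepsilon_{j}$ be exterior multiplication by the $j$th basis vector.
For $z\in\bbC^{n}$, the endomorphism
$c(z)=\sum_{j}(z_{j}\varepsilon_{j}+\bar z_{j}\varepsilon_{j}^{*})$ exchanges
$\Lambda^{+}$ and $\Lambda^{-}$, and $c(z)^{2}=|z|^{2}$. On $\bbR^{n}_{\xi}$ put
$h=(1+|\xi|^{2})^{1/2}$, with derivatives $h_{j}$ and $h_{jk}$, and
\[
  Z_{j}=\pa_{j}+h_{j},\qquad
  W=\sum_{j}(\varepsilon_{j}Z_{j}+\varepsilon_{j}^{*}Z_{j}^{*}).
\]
As a bounded symmetric perturbation of $d+d^{*}$, the operator $W$ is
self-adjoint on $L^{2}(\bbR^{n};\Lambda)$ with domain $H^{1}$. From
$[Z_{j},Z_{k}]=0$ and $[Z_{j},Z_{k}^{*}]=2h_{jk}$ we get
\[
  W^{2}=\sum_{j}Z_{j}^{*}Z_{j}+2\sum_{j,k}h_{jk}\,\varepsilon_{j}\varepsilon_{k}^{*}
       =1-\sum_{j}\pa_{j}^{2}+V(\xi),
\]
where the matrix $V$ tends to zero at infinity, because $|\nabla h|\to1$ and
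$h_{jk}\to0$. By the second expression, $W^{2}:H^{2}\to L^{2}$ is a compact
perturbation of an isomorphism, so $W$ is Fredholm. The Hessian $(h_{jk})$ is
positive definite. By the first expression, $Wu=0$ therefore holds exactly when
$Z_{j}u=0$ and $\varepsilon_{j}^{*}u=0$ for all $j$, that is, when $u$ is a
multiple of the $0$-form $\exp(-h)$. Hence $W$, acting from even to odd forms,
has index one.

The inverse Fourier transform turns this operator into
\[
   c(-ix)+\Gamma:\cD(\Lambda^{+})\to L^{2}(\Lambda^{-}),\qquad
   \cD=(1+|x|)^{-1}L^{2}(\bbR^{n}_{x}).
\]
Here $\Gamma$ is the Fourier multiplier with symbol $c(\nabla h(\xi))$. It is
classical of order zero, with principal symbol $c(\xi/|\xi|)$, and it is bounded
on both $L^{2}$ and $\cD$. Let $\phi\in\CI_{c}(\bbR^{n};[0,1])$ equal $1$ for
$|x|\le R$. Then $1-\phi:\cD\to L^{2}$ has norm at most $1/R$, so
\[
   \Gamma-\phi\Gamma\phi=(1-\phi)\Gamma+\phi\Gamma(1-\phi):\cD\to L^{2}
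\]
has norm $O(1/R)$. Fix $R$ so large that $c(-ix)+\phi\Gamma\phi$ still has index
one, and choose a unit vector $\omega\in\bbR^{n}$. The matrix function
$m=c(\phi^{2}\omega-ix)$ has square $\phi^{4}+|x|^{2}$, so it is an isomorphism
$\cD(\Lambda^{+})\to L^{2}(\Lambda^{-})$. Thus
\[
   T=m^{-1}\bigl(c(-ix)+\phi\Gamma\phi\bigr)
    =1+m^{-1}\phi\,(\Gamma-c(\omega))\,\phi
\]
has index one on $\cD(\Lambda^{+})$. Its principal symbol
$m^{-1}c(\phi^{2}\xi/|\xi|-ix)$ is invertible. If $B$ is an open ball containing
the support of $\phi$, then $T$ is the direct sum of an operator on
$L^{2}(B;\Lambda^{+})$ and of the identity outside $B$. Identifying $\bbR^{n}$
with a chart of $X$ and extending $T$ by the identity therefore preserves the
index.
\end{proof}

\begin{proposition}\label{contraction}
For each $r$, the map $j_{r}:\GL_{r}(\bbC)\to\Go(X)$ is homotopic to the
constant map $1$ through based maps.
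\end{proposition}

\begin{proof}
Let $T\in\Psi^{0}(X;\bbC^{N})$ be elliptic of index one. After adding a linear
surjection $\ker T\to\ker T^{*}$, extended by zero, we may assume that $T$ is
onto. Its kernel is then spanned by a smooth unit vector $w$. By (C2), the
operator $T'=T^{*}(TT^{*})^{-1}$ belongs to $\Psi^{0}(X;\bbC^{N})$, and
\[
    TT'=1,\qquad T'T=1-e,
\]
where $e$ is the orthogonal projection onto $\bbC w$. For $0\le t\le\pi/2$,
consider the $2N\times2N$ matrices
\[
 p_{t}=\begin{pmatrix}\cos t\\ \sin t\end{pmatrix}
       \begin{pmatrix}\cos t&\sin t\end{pmatrix},\qquad
 p'_{t}=\begin{pmatrix}\cos t\\ T'\sin t\end{pmatrix}
       \begin{pmatrix}\cos t&T\sin t\end{pmatrix}.
\]
They are idempotent, since in each case the row times the column is $1$. By
\eqref{star},
\[
    H_{t}(g)=(g\star p_{t})\,(g^{-1}\star p'_{t})\in\Go(X),
    \qquad g\in\GL_{r}(\bbC),
\]
is a homotopy with $H_{t}(1)=1$. As $p_{0}=p'_{0}$, we have $H_{0}=1$. At the
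other end, $p_{\pi/2}=0\oplus1$ and $p'_{\pi/2}=0\oplus(1-e)$, so
$H_{\pi/2}(g)=g\star(0\oplus e)$. This operator acts by $g$ on
$\bbC^{r}\otimes(0,w)$ and by the identity on the orthogonal complement. Thus
$H_{\pi/2}$ is one of the embeddings $j_{v}$, and is based homotopic to $j_{r}$.
\end{proof}

\section{The homotopy groups of $\Go(X)$}\label{hom}

Let $\delta:K^{1}(S^{*}X)\to K^{0}_{c}(T^{*}X)$ be the connecting homomorphism
obtained by viewing $S^{*}X$ as the boundary of the radial compactification of
$T^{*}X$. Let $\ind_{t}:K^{0}_{c}(T^{*}X)\to\bbZ$ be the topological index
\cite[\S3]{AS}.

\begin{theorem}[Rochon]\label{main}
For every closed manifold $X$ of positive dimension and every $k\ge0$,
\[
  \pi_{k}(\Go(X))\cong
  \begin{cases}
    \ker[\ind_{t}\circ\,\delta:K^{1}(S^{*}X)\to\bbZ], & k\text{ even},\\
    K^{0}(S^{*}X), & k\text{ odd}.
  \end{cases}
\]
Moreover, the principal symbol and Bott periodicity identify $\pi_{k}(\Go(X))$
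with $\ker\ind_{a}$ for even $k$, and with $K^{0}(S^{*}X)$ for odd $k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{fibre} and Proposition~\ref{contraction}, all the maps
$\pi_{k}(\Gc(X))\to\pi_{k}(\Go(X))$ are trivial. By \eqref{les}, the
homomorphism $\sigma$ is then injective on $\pi_{0}$, and its image is
$\ker\ind_{a}$ by Lemma~\ref{serre}. For $k\ge1$ we get exact sequences
\[
  0\to\pi_{k}(\Go(X))\overset{\sigma}{\longrightarrow}\pi_{k}(\cS(X))
  \overset{\pa}{\longrightarrow}\pi_{k-1}(\GL_{\infty}(\bbC))\to0 .
\]
In view of (B1), this settles the case of odd $k$.

For even $k\ge2$, the sequence identifies $\pi_{k}(\Go(X))$ with the kernel of
the surjection $\pa\beta:K^{1}(S^{*}X)\to\bbZ$. By Lemma~\ref{serre}, any class
in $\ker\ind_{a}$ is of the form $[\sigma(A)]$ with
$A\in\GL_{N}(\Psi^{0}(X))$. By \eqref{star},
\[
    y\mapsto(A\star b(y))\,(A^{-1}\star b(y_{0}))
\]
is a based map $\bbS^{k}\to\Go(X)$, and by (B2) its symbol represents
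$\beta[\sigma(A)]$. So $\pa\beta$ vanishes on $\ker\ind_{a}$. Since $\ind_{a}$
is onto by Lemma~\ref{one}, $\pa\beta$ is an integer multiple of $\ind_{a}$.
Being onto, it equals $\pm\ind_{a}$, and $\pi_{k}(\Go(X))\cong\ker\ind_{a}$.

It remains to pass to the topological index. Let $U\subset S^{*}X$ be an open
coordinate ball. By naturality, $\delta$ sends a generator of $K^{1}_{c}(U)$ to
a generator of $K^{0}_{c}(U\times(0,\infty))$, both extended by zero. The latter
is the Bott class of a small ball in $T^{*}X$. Sliding this ball to a point $x$
of the zero section shows that the class is $\pm i_{!}(1)$, where
$i:\{x\}\to X$ is the inclusion. The definition of the topological index gives
$\ind_{t}(i_{!}(1))=1$, so $\ind_{t}\circ\,\delta$ is onto. Therefore
\[
  \ker(\ind_{t}\circ\,\delta)\oplus\bbZ\cong K^{1}(S^{*}X)
  \cong\ker(\ind_{a})\oplus\bbZ .
\]
These abelian groups are finitely generated, so the two kernels are isomorphic.
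\end{proof}

\begin{remark}\label{AS}
The Atiyah--Singer theorem \cite{AS}, which has not been used, states that
$\ind_{a}=\ind_{t}\circ\,\delta$. It shows that the two kernels are in fact the
same subgroup of $K^{1}(S^{*}X)$. If one admits it, the last paragraph of the
proof already provides an elliptic system of index one, and Lemma~\ref{one}
becomes unnecessary.
\end{remark}

The contraction also gives Th\'eor\`eme~2 of \cite{Rochon}, stated there for
finite $CW$-complexes.

\begin{theorem}\label{retract}
Let $X$ be a closed manifold of positive dimension. Every continuous map from a
compact space to $\Gc(X)$ is homotopic in $\Go(X)$ to the constant map $1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{fibre}, the map factors up to homotopy through some $j_{r}$. Now
apply Proposition~\ref{contraction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{$K$-theory}, Benjamin, New York, 1967.

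\bibitem{AtiyahBott} M.~F. Atiyah, \emph{Bott periodicity and the index of
elliptic operators}, Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic
operators I}, Ann. of Math. (2) \textbf{87} (1968), 484--530.

\bibitem{BvE} P.~Baum and E.~van Erp, \emph{$K$-homology and Fredholm operators
II: elliptic operators}, arXiv:1604.03535.

\bibitem{Blackadar} B.~Blackadar, \emph{$K$-theory for operator algebras},
2nd ed., Cambridge University Press, 1998.

\bibitem{CDMP} A.~Cardona, C.~Ducourtioux, J.-P. Magnot and S.~Paycha,
\emph{Weighted traces on algebras of pseudo-differential operators and geometry
of loop groups}, arXiv:math/0001117.

\bibitem{Cuntz} J.~Cuntz, \emph{Bivariant $K$-theory and the Weyl algebra},
arXiv:math/0401295.

\bibitem{DM} D.~P. Dias and S.~T. Melo, \emph{The Chern--Connes character for
pseudodifferential operators on the sphere}, arXiv:1112.2148.

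\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial
differential operators III}, Springer, Berlin, 1985.

\bibitem{Karoubi} M.~Karoubi, \emph{$K$-theory: an introduction}, Springer,
Berlin, 1978.

\bibitem{KV} M.~Kontsevich and S.~Vishik, \emph{Determinants of elliptic
pseudo-differential operators}, arXiv:hep-th/9404046.

\bibitem{Melo} S.~T. Melo, \emph{The principal-symbol index map for an algebra
of pseudodifferential operators}, arXiv:1901.10419.

\bibitem{Palais} R.~S. Palais, \emph{On the homotopy type of certain groups of
operators}, Topology \textbf{3} (1965), 271--279.

\bibitem{Rochon} F.~Rochon, \emph{Sur la topologie de l'espace des op\'erateurs
pseudodiff\'erentiels inversibles d'ordre 0}, Ann. Inst. Fourier (Grenoble)
\textbf{58} (2008), no.~1, 29--62, arXiv:math/0610576.

\bibitem{Witten} E.~Witten, \emph{Supersymmetry and Morse theory},
J. Differential Geom. \textbf{17} (1982), 661--692.

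\end{thebibliography}

\end{document}
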